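\documentclass[11pt, reqno]{amsproc}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Z}{{\mathbb Z}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\EC}{\mathcal{E}}
\newcommand*{\MC}{\mathcal{M}}
\newcommand*{\SC}{\mathcal{S}}
\newcommand*{\dd}{\mathbf{d}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Prescribed harmonic functions as limits on graphs]
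{Convergence of graph approximations to prescribed harmonic functions on metric measure spaces of controlled geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete doubling metric measure space with a $2$-Poincar\'e inequality. Butaev, Luo and Shanmugalingam showed that harmonic functions on graphs approximating $X$ have a subsequence converging weakly to a minimizer of an unidentified energy. We prove that, with bounded weights on the vertices of the same graphs, the possible limit energies are exactly the uniformly elliptic Cheeger forms. Any prescribed Cheeger form is obtained without passing to a subsequence, with optimal bounds on the weights, and the discrete solutions of all Dirichlet problems then converge locally uniformly. The upper gradient harmonic functions can be obtained in this way if and only if $X$ is infinitesimally Hilbertian. For general $X$ and all $1<p<\infty$, we show that an explicit nonlinear scheme converges to the upper gradient $p$-harmonic functions.
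\end{abstract}

\maketitle

\noindent
{\small \emph{Key words and phrases}: Harmonic functions, graph approximation, Mosco convergence, Cheeger differential, layered media, Dirichlet problem.}

\medskip

\noindent
{\small Mathematics Subject Classification (2020): Primary: 31E05. Secondary: 31C25, 35B27, 46E36, 49J45.}

\section{Introduction}

By the work of Cheeger~\cite{Chee}, a complete metric space $(X,d)$ whose measure $\mu$ is doubling and supports a $2$-Poincar\'e inequality (a \emph{$2$-PI space}) carries a linear differential $D$ on $N^{1,2}(X)$. It takes values in finite-dimensional normed spaces $(T_z,\|\cdot\|_z)$, and $\|Du\|$ is the minimal weak upper gradient $g_u$. For $0<\alpha\le\beta<\infty$, let $\MC(\alpha,\beta)$ be the class of measurable fields $A$ of quadratic forms with $\alpha\|\xi\|_z^2\le A_z[\xi]\le\beta\|\xi\|_z^2$ on $T_z$. Each such field gives a Dirichlet form
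\[
\EC_A(u)=\int_XA[Du]\,d\mu,
\]
which we call a \emph{Cheeger form}. The harmonic functions usually studied on $X$ are the minimizers of a Cheeger form and the minimizers of $\int g_u^2\,d\mu$. We ask whether they are limits of harmonic functions on graphs.

For each $r>0$ fix an arbitrary maximal $r$-separated set $X_r\subset X$. As in~\cite{BLS2}, which builds on~\cite{GL}, write $x\sim y$ if $x,y\in X_r$ and $0<d(x,y)\le3r$, and put $\mu_r(x)=\mu(B(x,r/4))$. For a weight $w:X_r\to(0,\infty)$ let
\[
E^w_r(u)=\sum_{x\in X_r}\ \sum_{y\sim x}\frac{|u(y)-u(x)|^2}{r^2}\,w(x)\,\mu_r(x).
\]
Call an open set $\Om$ \emph{admissible} if it is bounded and $X\setminus\Om$ has positive capacity. For $f\in N^{1,2}(X)$ put
\[
f_r(x)=\fint_{B(x,r/4)}f\,d\mu,\qquad \Om_r=\{x\in X_r:B(x,20r)\subset\Om\}.
\]
The \emph{discrete solution} $h_r$ is the minimizer of $E_r^w$ among functions equal to $f_r$ on $X_r\setminus\Om_r$. The \emph{$A$-solution} is the minimizer of $\EC_A$ in $f+N^{1,2}_0(\Om)$. We regard functions on $X_r$ as functions on $X$ that are constant on Voronoi cells, and we denote by $I_r$ the interpolation by a Lipschitz partition of unity.

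Ambrosio, Colombo and Di Marino~\cite{ACDiM} showed that subsequential $\Gamma$-limits of unweighted energies of this kind are comparable to the upper gradient energy; see also~\cite{BLS1}, and~\cite{ARB} for Korevaar--Schoen energies. The work closest to ours is that of Butaev, Luo and Shanmugalingam~\cite[Theorem~1.1]{BLS2}. For $w\equiv1$, a bounded domain $\Om$ with $\mu(X\setminus\Om)>0$ and a fixed $f$, they found a subsequence along which extensions of $h_r-f_r$ converge weakly to a minimizer of an abstract $\Gamma$-limit, whose construction depends on $\Om$ and $f$. For $w\equiv1$ the subsequence cannot be avoided, and the limit need not be the classical harmonic function, even when $X=\R$ (Remark~\ref{rem:example}). Our main theorem shows that bounded weights remove both defects.

\begin{thm}\label{thm:main}
Let $X$ be a $2$-PI space and let $A\in\MC(\alpha,\beta)$. There are weights $w_r:X_r\to[\alpha/C,C\beta]$, $r>0$, with $C$ depending only on the doubling and Poincar\'e constants, such that the following hold as $r\to0^+$.
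\begin{enumerate}
\item[{\bf (a)}] The energies $E_r^{w_r}$ converge to $\EC_A$ in the sense of Mosco.
\item[{\bf (b)}] For every admissible $\Om$ and every $f\in N^{1,2}(X)$, the discrete solutions $h_r$ converge in $L^2(X)$ to the $A$-solution $h$, and $I_r(h_r-f_r)\to h-f$ weakly in $N^{1,2}_0(\Om)$.
\item[{\bf (c)}] The convergence $h_r\to h$ is locally uniform in $\Om$. It is uniform on $\overline\Om$ if $f$ and $h$ are continuous on $X$ and agree on $X\setminus\Om$.
\end{enumerate}
\end{thm}

The converse also holds, so the Cheeger forms are exactly the limits of graph energies with weights bounded above and below.

\begin{thm}\label{thm:converse}
Let $X$ be a $2$-PI space, $0<a\le b<\infty$, $r_k\to0$ and $w_k:X_{r_k}\to[a,b]$. Then there are $A\in\MC(a/C,Cb)$ and a subsequence, both independent of $\Om$ and $f$, along which {\rm(a)--(c)} of Theorem~\ref{thm:main} hold.
\end{thm}

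In particular, the bounds on the weights in Theorem~\ref{thm:main} are optimal up to the value of $C$. The case $w_k\equiv1$ identifies the limit in~\cite{BLS2} and strengthens the convergence obtained there; see Remark~\ref{rem:BLS}.

We turn to the minimizers of $\int_\Om g_u^p\,d\mu$ in $f+N_0^{1,p}(\Om)$, which we call \emph{upper gradient solutions}. The space $X$ is \emph{infinitesimally Hilbertian}~\cite{Gigli} if $\|\cdot\|_z$ comes from an inner product for a.e.~$z$. Examples are $RCD(0,N)$ spaces and the sub-Riemannian Heisenberg groups.

\begin{thm}\label{thm:hilbert}
For a $2$-PI space $X$ the following are equivalent.
\begin{enumerate}
\item[{\bf (a)}] $X$ is infinitesimally Hilbertian.
\item[{\bf (b)}] There are $0<a\le b<\infty$ and weights $w_r:X_r\to[a,b]$ such that, for every admissible $\Om$ and every $f\in N^{1,2}(X)$, the discrete solutions converge in $L^2(X)$ to the upper gradient solution as $r\to0^+$.
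\end{enumerate}
\end{thm}

The remaining spaces, and the exponents $p\ne2$, are covered by a nonlinear scheme. Choose any $R=R(r)$ with $R\to0$ and $R/r\to\infty$ as $r\to0^+$. For $u:X_r\to\R$ and $x\in X_r$ put
\[
G_ru(x)=\frac1{2R}\osc\{u(y):y\in X_r,\ d(x,y)\le R\},\qquad F_r(u)=\int_X(G_ru)^p\,d\mu,
\]
where $\osc$ is the maximum minus the minimum.

\begin{thm}\label{thm:nonlinear}
Let $1<p<\infty$ and let $X$ be a $p$-PI space. The following hold as $r\to0^+$.
\begin{enumerate}
\item[{\bf (a)}] The energies $F_r$ $\Gamma$-converge in $L^p(X)$ to $u\mapsto\int_Xg_u^p\,d\mu$.
\item[{\bf (b)}] Let $\Om$ be admissible, $f\in N^{1,p}(X)$, and $h$ the upper gradient solution. Let $h_r$ be any minimizer of $F_r$ among functions equal to $f^r(x):=\fint_{B(x,R)}f\,d\mu$ at all $x\in X_r$ with $B(x,2R)\not\subset\Om$. Then $h_r\to h$ in $L^p(X)$, $G_rh_r\to g_h$ in $L^p(\Om)$, and conclusion {\rm(c)} of Theorem~\ref{thm:main} holds.
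\end{enumerate}
\end{thm}

In $\R^n$, Stroock and Zheng~\cite{SZ} approximated uniformly elliptic diffusions by Markov chains on lattices. Hinz and Teplyaev~\cite{HT} approximated general Dirichlet forms by finite weighted graphs, but there the graphs are not prescribed. Our strategy comes from the Euclidean theorem of Marino and Spagnolo~\cite{MS}, that isotropic media approximate anisotropic ones, and from the layering formula and compensated compactness of Murat and Tartar; see~\cite{Tartar}. The Euclidean proof of the layering formula rests on the symmetry of second derivatives, which is not available on $X$. The main new step is Lemma~\ref{lem:random}, which replaces it by a random choice of the layers. The energies $F_r$ are the hypergraph energies of~\cite{HSJR}. Their continuum limit in Euclidean domains was found by Shi and Burger~\cite{SB}, and a related energy on metric spaces was shown in~\cite[Appendix~B]{ACDiM} to have limit points comparable to the upper gradient energy. We obtain no rates of convergence, and our weights come from a minimization rather than a closed formula (Remark~\ref{rem:finite}).

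Section~\ref{Sec:2} collects background material. In Section~\ref{Sec:3} we identify the $\Gamma$-limits of weighted graph energies, and in Section~\ref{Sec:4} we construct the weights. Section~\ref{Sec:5} treats the Dirichlet problem and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:converse}. Theorems~\ref{thm:hilbert} and~\ref{thm:nonlinear} are proved in Sections~\ref{Sec:6} and~\ref{Sec:7}.

\section{Background}\label{Sec:2}

Let $1<p<\infty$. A \emph{$p$-PI space} is a complete metric space with more than one point, with a Borel regular measure $\mu$ such that
\[
0<\mu(2B)\le C_D\,\mu(B)<\infty,\qquad \fint_B|u-u_B|\,d\mu\le C_P\rad(B)\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\]
for all balls $B$, locally integrable $u$, and upper gradients $g$ of $u$. Unless stated otherwise, $C$ depends only on $p,C_D,C_P,\lambda$. We write $\|\cdot\|_p$ for the $L^p$-norm on $X$.

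\subsection{Newton-Sobolev spaces and Cheeger forms}

The space $N^{1,p}(X)$ is normed by $\|u\|_p+\|g_u\|_p$. Its closed subspace $N_0^{1,p}(\Om)$ consists of the functions vanishing on $X\setminus\Om$ outside a set of $p$-capacity zero. Admissibility refers to the same capacity. Let $\Lip_c(\Om)$ denote the Lipschitz functions with compact support in $\Om$, and $\Lip u$ the pointwise upper Lipschitz constant of $u$. We use the following standard facts about $p$-PI spaces; see~\cite{BBbook,Chee,HKSTbook}.
\begin{enumerate}
\item[(N1)] $X$ is proper, and $N^{1,p}(X)$ is separable and reflexive. For every open $\Om\subset X$, $\Lip_c(\Om)$ is dense in $N^{1,p}_0(\Om)$. For locally Lipschitz $u$ we have $g_u=\Lip u$ a.e.
\item[(N2)] The Poincar\'e inequality holds, with larger constants, with the $L^p$-mean on its left side. There is $q>p$ such that for each ball $B$ the restriction map from $N^{1,p}(X)$ is bounded into $L^q(B)$ and compact into $L^p(B)$.
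\item[(N3)] If $\Om$ is admissible, then $\|u\|_p\le C_\Om\|g_u\|_p$ on $N_0^{1,p}(\Om)$, and each $f\in N^{1,p}(X)$ has a unique upper gradient solution.
\end{enumerate}
Upper gradient solutions and $A$-solutions are quasiminimizers. By~\cite{KS} they have representatives that are continuous in $\Om$, and we always use these.

For $p=2$ we use Cheeger's theorem~\cite{Chee} in the following form. Up to a null set, $X$ is a countable disjoint union of bounded measurable sets $U_i$, with charts $\varphi_i\in\Lip_c(X)^{n_i}$, where $n_i\le n$ and $n$ depends only on $C_D,C_P,\lambda$. For $z\in U_i$ the space $T_z=\R^{n_i}$ has a norm $\|\cdot\|_z$, measurable in $z$. The operator $D$ is linear, obeys the Leibniz and chain rules, and satisfies
\[
\|Du\|=g_u\ \text{ a.e.},\qquad D(\xi\cdot\varphi_i)=\xi\ \text{ a.e. on }U_i .
\]
In particular $Du=0$ a.e.\ on each level set of $u$. We fix measurable inner products $\ip{\cdot}{\cdot}$ on the $T_z$ whose norms $|\cdot|$ are comparable to $\|\cdot\|_z$, with constants depending on $n$. Let $L^2(T)$ be the Hilbert space of square integrable fields. We write $A(\cdot,\cdot)$ for the bilinear form of a quadratic form $A[\cdot]$.

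\begin{defn}
A field $\tau\in L^2(T)$ \emph{has a divergence} if there is $\dv\tau\in L^2(X)$ with $\int\ip{\tau}{Du}\,d\mu=-\int u\dv\tau\,d\mu$ for all $u\in N^{1,2}(X)$.
\end{defn}

Such fields are dense in $L^2(T)$, because they form the domain of the adjoint of the closed, densely defined operator $D:L^2(X)\to L^2(T)$.

\subsection{Graph approximations}

Partition $X$ into Borel Voronoi cells $V_x$, $x\in X_r$, so that $B(x,r/2)\subset V_x\subset B(x,r)$. A quantity defined at $x\in X_r$ is extended to $V_x$ as a constant. By doubling, the vertex degrees are at most $C$, and $\mu(V_x)$, $\mu_r(x)$, $\mu(V_y)$ are comparable when $x\sim y$. Let $\nabla_ru(x)$ be the Euclidean vector $\big((u(y)-u(x))/r\big)_{y\sim x}$.

If $\eta$ is $L$-Lipschitz on $X$ and $u:X_r\to\R$, then $\eta u$ denotes the product taken at the vertices. The discrete product rule gives
\begin{equation}\label{eq:leibniz}
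|\nabla_r(\eta u)-\eta\nabla_ru|\le CL\,(|u|+r|\nabla_ru|)\quad\text{on }X.
\end{equation}

Divide each of the functions $(3/2-d(\cdot,x)/r)_+$, $x\in X_r$, by their sum, which lies in $[1/2,C]$. This gives a $C/r$-Lipschitz partition of unity $(\psi_x)$, and we put $I_ru=\sum_xu(x)\psi_x$. Then
\begin{equation}\label{eq:Ir}
I_ru=u(x)+\sum_{y\sim x}(u(y)-u(x))\psi_y\quad\text{on }B(x,3r/2).
\end{equation}

\begin{lem}\label{lem:basic}
Let $X$ be a $p$-PI space and let $\eta\ge0$ be bounded and measurable.
\begin{enumerate}
\item[(a)] We have $|I_ru-u|\le r|\nabla_ru|$ and $\Lip I_ru\le C|\nabla_ru|$. If $u\ge0$, then $u\le CI_ru$.
\item[(b)] If $f\in N^{1,p}(X)$, then $\|f-f_r\|_p\le Cr\|g_f\|_p$, $\|\nabla_rf_r\|_p\le C\|g_f\|_p$, and
\[
\limsup_{r\to0^+}\int\eta|\nabla_rf_r|^p\,d\mu\le C\int\eta g_f^p\,d\mu.
\]
\item[(c)] Let $r_k\to0$ and $u_k:X_{r_k}\to\R$, with $\|u_k\|_p+\|\nabla_{r_k}u_k\|_p$ bounded. Along a subsequence, $I_{r_k}u_k$ converges weakly in $N^{1,p}(X)$ to some $u$, $u_k\to u$ in $L^p_{loc}(X)$, and $\int\eta g_u^p\,d\mu\le C\liminf_k\int\eta|\nabla_{r_k}u_k|^p\,d\mu$.
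\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from~\eqref{eq:Ir} and the bound $\psi_x\ge1/C$ on $V_x$. The Poincar\'e inequality in (N2), applied on $B(x,4r)$, gives for $z\in V_x$
\[
|\nabla_rf_r|^p(z)+r^{-p}\fint_{V_x}|f-f_r|^p\,d\mu\le C\fint_{B(z,Cr)}g_f^p\,d\mu.
\]
By doubling, the averaging operators on the right are uniformly bounded on $L^1(X)$ and converge strongly to the identity. This proves (b). Part (c) follows from (a), (N1), (N2) and the weak lower semicontinuity of $u\mapsto\int\eta g_u^p\,d\mu$.
\end{proof}

\section{$\Gamma$-limits of weighted graph energies}\label{Sec:3}

Discrete energies are set equal to $\infty$ on functions that are not constant on cells, and continuous energies are set equal to $\infty$ outside $N^{1,p}(X)$.

\begin{defn}
Functionals $E_k$ \emph{$\Gamma$-converge} to $\EC$ in $L^p(X)$ if $\EC(u)\le\liminf_kE_k(u_k)$ whenever $u_k\to u$ in $L^p(X)$, and every $u$ has a \emph{recovery sequence}, that is, $u_k\to u$ in $L^p(X)$ with $E_k(u_k)\to\EC(u)$. The convergence is \emph{in the sense of Mosco}~\cite{Mosco} if the first condition also holds for weakly convergent sequences.
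\end{defn}

In this section $p=2$, $r_k\to0$ and $w_k:X_{r_k}\to[a,b]$. Write $E_k=E_{r_k}^{w_k}$. The associated bilinear form is $E_k(u,v)=\int e_k(u,v)\,d\mu$, where
\[
e_k(u,v)=\frac{w_k(x)\mu_{r_k}(x)}{\mu(V_x)}\,\nabla_{r_k}u\cdot\nabla_{r_k}v\ \text{ on }V_x,\qquad e_k(u)=e_k(u,u).
\]
We call a sequence $u_k:X_{r_k}\to\R$ \emph{bounded} if $\sup_k(\|u_k\|_2^2+E_k(u_k))<\infty$. We write $w_k\rightsquigarrow A$ if $E_k$ $\Gamma$-converges in $L^2(X)$ to the Cheeger form $\EC_A$. The proof of the next result adapts the compactness argument for elliptic operators in~\cite{Tartar}; for integral representation of limits of continuous functionals on $X$, see~\cite{AHM}.

\begin{prop}\label{prop:compact}
Some subsequence satisfies $w_k\rightsquigarrow A$ with $A\in\MC(a/C,Cb)$. Whenever $w_k\rightsquigarrow A$, the convergence holds in the sense of Mosco, and
\begin{equation}\label{eq:local}
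\int\eta A[Du]\,d\mu=\lim_k\int\eta\,e_k(u_k)\,d\mu\le\liminf_k\int\eta\,e_k(v_k)\,d\mu
\end{equation}
for all $0\le\eta\in\Lip_c(X)$, all recovery sequences $(u_k)$ of $u\in N^{1,2}(X)$, and all bounded sequences $(v_k)$ converging to $u$ in $L^2_{loc}(X)$.
\end{prop}

\begin{proof}
A sequence of non-negative quadratic forms on $L^2(X)$ has a subsequence that $\Gamma$-converges to a non-negative quadratic form~\cite[Theorems~8.5 and~11.10]{DalMaso}. Pass to such a subsequence, with limit $\EC$. By Lemma~\ref{lem:basic}, the domain of $\EC$ is $N^{1,2}(X)$, and $\EC(u)\le Cb\|g_u\|_2^2$.

Let $(u_k)$ be a recovery sequence of $u\in N^{1,2}(X)$, and let $(v_k)$ be bounded with $v_k\to v$ in $L^2(X)$. Expand $\EC(u+tv)\le\liminf_kE_k(u_k+tv_k)$ and let $t\to0^\pm$ to get
\begin{equation}\label{eq:bilinear}
E_k(u_k,v_k)\to\EC(u,v).
\end{equation}
Hence linear combinations of recovery sequences are recovery sequences. If $(z_k)$ is bounded and tends to $0$ in $L^2_{loc}(X)$, then~\eqref{eq:bilinear} gives $E_k(u_k,\eta z_k)\to0$. By~\eqref{eq:leibniz},
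\begin{equation}\label{eq:divcurl}
\int\eta\,e_k(u_k,z_k)\,d\mu\to0.
\end{equation}
For $(v_k)$ as in~\eqref{eq:local}, the choice $z_k=v_k-u_k$ yields
\begin{equation}\label{eq:localmin}
\liminf_k\int\eta\,(e_k(v_k)-e_k(u_k))\,d\mu\ge0.
\end{equation}

Choose a recovery sequence $(u_k')$ for each $u'$ in a countable dense subset of $N^{1,2}(X)$. Pass to a subsequence along which all the measures $e_k(u_k')\mu$ converge vaguely. Since $E_k(u_k-u_k')\to\EC(u-u')$, the triangle inequality shows that $e_k(u_k)\mu$ converges vaguely for every recovery sequence of every $u\in N^{1,2}(X)$, and that the limit depends only on $u$. By Lemma~\ref{lem:basic} and~\eqref{eq:localmin} with $v_k=u_{r_k}$, the limit is $e(u)\mu$ with
\[
C^{-1}a\,g_u^2\le e(u)\le Cb\,g_u^2\quad\text{a.e.}
\]
Polarization gives a symmetric bilinear map $e(u,v)$ with values in $L^1(X)$.

On $U_i$ define $A$ by the matrix $\big(e(\varphi_{i,j},\varphi_{i,l})\big)_{j,l}$. For rational $\xi$ we have $A[\xi]=e(\xi\cdot\varphi_i)$ a.e.\ on $U_i$. Thus $A\in\MC(a/C,Cb)$, and
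\[
\big|e(u)^{1/2}-A[\xi]^{1/2}\big|\le e(u-\xi\cdot\varphi_i)^{1/2}\le(Cb)^{1/2}\|Du-\xi\|\quad\text{a.e. on }U_i.
\]
It follows that $e(u)=A[Du]$. If $u\in\Lip_c(X)$ and $\eta=1$ near its support, then~\eqref{eq:divcurl} and~\eqref{eq:bilinear} give
\[
\EC_A(u)=\lim_k\int\eta\,e_k(u_k,u_{r_k})\,d\mu=\lim_kE_k(u_k,u_{r_k})=\EC(u).
\]
By density, $\EC=\EC_A$. This proves the first claim, and~\eqref{eq:local} along the subsequence.

The form $\EC_A$ determines $A$, because $\int\eta A[Du]\,d\mu=\EC_A(u,\eta u)-\frac12\EC_A(u^2,\eta)$ for $u,\eta\in\Lip_c(X)$. So if $w_k\rightsquigarrow A$, the argument applies to every subsequence with the same $A$, and~\eqref{eq:local} holds for the whole sequence. Mosco convergence follows from Lemma~\ref{lem:basic}(c) and~\eqref{eq:local} on letting $\eta\uparrow1$.
\end{proof}

Fix a dense sequence $(f^{(j)})$ in $L^2(X)$. For functionals $E,E'\ge0$ that vanish at $0$, put
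\[
J_j(E)=\inf_u\big(E(u)+\|u-f^{(j)}\|_2^2\big),\qquad \dd(E,E')=\sum_{j\ge1}2^{-j}\min\{1,|J_j(E)-J_j(E')|\}.
\]
Mosco convergence implies convergence of each $J_j$, since almost minimizers are bounded in $L^2(X)$. Hence it implies convergence in the pseudometric $\dd$.

\begin{lem}\label{lem:metric}
The following hold.
\begin{enumerate}
\item[(a)] We have $w_k\rightsquigarrow A$ if and only if $\dd(E_k,\EC_A)\to0$.
\item[(b)] If $A_j\in\MC(\alpha,\beta)$ and $A_j\to A$ a.e., then $\dd(\EC_{A_j},\EC_A)\to0$.
\item[(c)] If $w_k\rightsquigarrow A$, $w'_k\rightsquigarrow A'$, and $w_k=w_k'$ on $U\cap X_{r_k}$ for an open set $U$, then $A=A'$ a.e.\ in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
If $L_A\ge0$ is the self-adjoint operator of $\EC_A$, then
\[
J_j(\EC_A)=\|f^{(j)}\|_2^2-\int f^{(j)}(1+L_A)^{-1}f^{(j)}\,d\mu.
\]
So $\dd$ separates Cheeger forms, and (a) follows from Proposition~\ref{prop:compact}. In (b) we have Mosco convergence. Indeed, constant sequences are recovery sequences, and the lower bound follows from $A_j[Du_j]\ge2A_j(Du_j,Du)-A_j[Du]$. For (c), use a recovery sequence for $(w_k)$ as the sequence $(v_k)$ in~\eqref{eq:local} for $(w_k')$, with $\eta\in\Lip_c(U)$. This gives $A'[Du]\le A[Du]$ a.e.\ in $U$ for each $u$. The reverse inequality holds by symmetry.
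\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a): construction of the weights}\label{Sec:4}

The weights are built by mixing two media in thin layers, bounded by level sets of a Lipschitz function, and repeating this at most $n-1$ times.

\subsection{Random layers}

\begin{lem}\label{lem:random}
Let $\phi\in\Lip_c(X)$ and $Z=\{D\phi\ne0\}$. There are measurable $s_k:X\to\{-1,1\}$ and $v_k\in\Lip_c(X)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $v_k\to0$ uniformly, $Dv_k=s_kD\phi$, and $s_k\to0$ weakly-$*$ in $L^\infty(Z)$.
\item[(ii)] If $(u_k)$ is bounded in $N^{1,2}(X)$, then every weak limit point of $\chi_Zs_kDu_k$ in $L^2(T)$ is a scalar multiple of $D\phi$ at a.e.\ point.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $C$ may depend on $\phi$. Let $\eps_m$, $m\in\Z$, be independent symmetric random signs. Let $\vartheta$ be uniformly distributed on $[0,1]$ and independent of them. For $\delta>0$ put
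\[
S_m=\{m\le\phi/\delta+\vartheta<m+1\},\qquad s_\delta=\sum_m\eps_m\chi_{S_m},\qquad v_\delta=\int_0^\phi\eps_{\lfloor t/\delta+\vartheta\rfloor}\,dt.
\]
Then $v_\delta$ vanishes where $\phi$ does, and $Dv_\delta=s_\delta D\phi$. By the strong law of large numbers, almost surely $v_\delta\to0$ uniformly as $\delta\to0$. In that event $v_\delta\to0$ weakly in $N^{1,2}(X)$, so $\int s_\delta\psi|D\phi|^2d\mu\to0$ for all bounded $\psi$. The functions $\psi|D\phi|^2$ are dense in $L^1(Z)$. Hence (i) holds almost surely, along any sequence $\delta_k\to0$.

Let $\sigma$ be a measurable field with $|\sigma|\le|D\phi|$ and $\ip{\sigma}{D\phi}=0$. We claim that
\begin{equation}\label{eq:claim}
\lim_{\delta\to0}\ \mathbb E\,\sup_{u}\Big|\int s_\delta\ip{\sigma}{Du}\,d\mu\Big|=0.
\end{equation}
Here and below the supremum is over $u\in N^{1,2}(X)$ with $\|g_u\|_2\le1$; it is measurable by separability. Fix $K\ge1$ and put $\rho=K\delta$. Split $u=u'+u''$ with $u'=I_\rho u_\rho$. By Lemma~\ref{lem:basic},
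\[
\|\nabla_\rho u_\rho\|_2\le C,\qquad\|Du''\|_2\le C,\qquad\|u''\|_2\le CK\delta.
\]

\medskip
\noindent{\bf Step 1: the term $u''$.} For $0<\kappa<1/2$ let
\[
\tilde s=s_\delta\min\{1,\kappa^{-1}\dist(\phi/\delta+\vartheta,\Z)\}.
\]
This is a continuous piecewise linear function of $\phi$. Thus $\ip{\sigma}{D\tilde s}=0$ and $|D\tilde s|\le C/(\kappa\delta)$. Averaging in $\vartheta$ gives $\mathbb E\|(s_\delta-\tilde s)\sigma\|_2^2\le2\kappa\|\sigma\|_2^2$. If $\tau$ has a divergence, then
\[
\int\tilde s\,\ip{\tau}{Du''}\,d\mu=-\int u''\big(\tilde s\dv\tau+\ip{\tau-\sigma}{D\tilde s}\big)\,d\mu.
\]
Writing $s_\delta\sigma=(s_\delta-\tilde s)\sigma+\tilde s(\sigma-\tau)+\tilde s\tau$, we obtain
\[
\mathbb E\sup_u\Big|\int s_\delta\ip{\sigma}{Du''}\,d\mu\Big|\le C\Big(\kappa^{1/2}+\frac K\kappa\|\tau-\sigma\|_2+K\delta\|\dv\tau\|_2\Big).
\]
Let $\delta\to0$, then $\tau\to\sigma$, and then $\kappa\to0$. For each fixed $K$, the left side therefore tends to $0$ with $\delta$.

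\medskip
\noindent{\bf Step 2: the term $u'$.} We use the cells and the partition of unity of $X_\rho$. For $x\sim y$ put
\[
c_{xy}=\int_{V_x}s_\delta\ip{\sigma}{\rho D\psi_y}\,d\mu.
\]
These numbers do not depend on $u$. By~\eqref{eq:Ir} and the Cauchy--Schwarz inequality,
\[
\sup_u\Big|\int s_\delta\ip{\sigma}{Du'}\,d\mu\Big|^2\le C\sum_{x\in X_\rho}\sum_{y\sim x}\frac{c_{xy}^2}{\mu(V_x)}.
\]
The signs are orthonormal, so
\[
\mathbb E(c_{xy}^2\mid\vartheta)\le C\sum_m\Big(\int_{V_x\cap S_m}|D\phi|\,d\mu\Big)^2\le C\mu(V_x)\max_m\int_{V_x\cap S_m}|D\phi|^2\,d\mu.
\]

To bound the maximum, let $\eta$ be a $1/\rho$-Lipschitz cutoff that equals $1$ on $B(x,\rho)$ and $0$ outside $B(x,2\rho)$. Let $\phi_m=\min\{\delta,(\phi-\delta(m-\vartheta))_+\}$, so that $0\le\phi_m\le\delta$ and $D\phi_m=\chi_{S_m}D\phi$. Testing a field $\tau$ that has a divergence with $\eta\phi_m$, we find
\begin{align*}
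\int_{V_x\cap S_m}|D\phi|^2\,d\mu&\le\int\eta\ip{D\phi-\tau}{D\phi_m}\,d\mu-\int\phi_m\big(\ip{\tau}{D\eta}+\eta\dv\tau\big)\,d\mu\\
&\le C\int_{B(x,2\rho)}\Big(|D\phi-\tau|+\frac{|\tau|}K+\delta|\dv\tau|\Big)\,d\mu .
\end{align*}
This bound is independent of $m$ and $\vartheta$. Only cells meeting the support of $\phi$ contribute. For $\rho\le1$ the corresponding balls $B(x,2\rho)$ have bounded overlap and lie in a fixed ball. Hence
\[
\mathbb E\sup_u\Big|\int s_\delta\ip{\sigma}{Du'}\,d\mu\Big|^2\le C\Big(\|D\phi-\tau\|_2+\frac{\|\tau\|_2}K+\delta\|\dv\tau\|_2\Big).
\]
Let $\delta\to0$ and then $\tau\to D\phi$. Together with Step~1, this bounds the upper limit in~\eqref{eq:claim} by $CK^{-1/2}$. As $K$ is arbitrary,~\eqref{eq:claim} follows.

\medskip
\noindent{\bf Step 3.} Choose countably many fields $\sigma$ as above whose span is dense in the space of $L^2$-fields that vanish outside $Z$ and are pointwise orthogonal to $D\phi$. Along a suitable sequence $\delta_k\to0$, the supremum in~\eqref{eq:claim} tends to $0$ almost surely for each of these fields. Almost every outcome then satisfies both (i) and (ii).
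\end{proof}

For $P,Q\in\MC(\alpha,\beta)$ and a measurable field $\xi$, define
\[
L(P,Q,\xi)[\zeta]=\min_{t\in\R}\tfrac12\big(P[\zeta+t\xi]+Q[\zeta-t\xi]\big).
\]
This is a quadratic form in $\zeta$, and it depends continuously on $\xi\ne0$. The choice $t=0$ and the convexity of $\|\cdot\|^2$ show that it belongs to $\MC(\alpha,\beta)$.

\begin{prop}\label{prop:layer}
Let $\phi,Z,s_k$ be as in Lemma~\ref{lem:random}, and let $P,Q\in\MC(\alpha,\beta)$ agree outside $Z$. Put $A_k=P$ on $\{s_k=1\}$ and $A_k=Q$ on $\{s_k=-1\}$. Then $\EC_{A_k}\to\EC_{L}$ in the sense of Mosco, where $L=L(P,Q,D\phi)$.
\end{prop}

\begin{proof}
Write $A_k=M+s_kN$, with $M=(P+Q)/2$ and $N=(P-Q)/2$. Let $u\in N^{1,2}(X)$, and let $\zeta\in L^2(T)$ vanish outside $Z$. Put
\[
W(\zeta)=\tfrac12\int\big(P[Du+\zeta]+Q[Du-\zeta]\big)\,d\mu=\int\big(M[Du]+2N(Du,\zeta)+M[\zeta]\big)\,d\mu.
\]
The function $A_k[Du+s_k\zeta]$ differs from the last integrand by $s_k$ times a fixed integrable function that vanishes outside $Z$. By Lemma~\ref{lem:random}(i),
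\begin{equation}\label{eq:W}
\int A_k[Du+s_k\zeta]\,d\mu\to W(\zeta).
\end{equation}
For $\theta\in\Lip_c(X)$ we thus have $u+\theta v_k\to u$ in $L^2(X)$ and $\EC_{A_k}(u+\theta v_k)\to W(\theta D\phi)$. Since $\Lip_c(X)$ is dense in $L^2(|D\phi|^2\mu)$, the infimum of these limits over $\theta$ is $\EC_L(u)$. A diagonal argument gives $u_k\to u$ with $\limsup_k\EC_{A_k}(u_k)\le\EC_L(u)$.

For the lower bound we may assume that $u_k\to u$ weakly in $N^{1,2}(X)$ and that $\chi_Zs_kDu_k\to\zeta$ weakly in $L^2(T)$. The integral of
\[
A_k(Du_k,Du+s_k\zeta)=M(Du_k,Du)+N(Du_k,\zeta)+M(s_kDu_k,\zeta)+N(s_kDu_k,Du)
\]
then tends to $W(\zeta)$. Now
\[
A_k[Du_k]\ge2A_k(Du_k,Du+s_k\zeta)-A_k[Du+s_k\zeta],
\]
so~\eqref{eq:W} gives $\liminf_k\EC_{A_k}(u_k)\ge W(\zeta)$. By Lemma~\ref{lem:random}(ii), $W(\zeta)\ge\EC_L(u)$.
\end{proof}

\subsection{The attainable fields}

By Proposition~\ref{prop:compact}, every limit field of the unweighted energies lies in $\MC(1/C_0,C_0)$, where $C_0$ depends only on $C_D,C_P,\lambda$. Given $\alpha$ and $\beta$, set
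\[
a=\frac{\alpha}{2C_0},\qquad b=2^{n-1}C_0\beta,\qquad \Delta_r(A)=\inf\{\dd(E_r^w,\EC_A)\ :\ w:X_r\to[a,b]\}.
\]
Fix a sequence $r_k\to0$ along which the constant weights satisfy $1\rightsquigarrow A_0$ for some $A_0$. Let $\SC$ be the set of fields $A$ for which there are $w_k:X_{r_k}\to[a,b]$ with $w_k\rightsquigarrow A$. Then $\SC\subset\MC(a/C,Cb)$. By Lemma~\ref{lem:metric}(a), $A\in\SC$ if and only if $\Delta_{r_k}(A)\to0$.

\begin{lem}\label{lem:S}
The set $\SC$ has the following properties.
\begin{enumerate}
\item[(a)] It is closed under $\dd$-convergence of Cheeger forms, and under a.e.\ convergence.
\item[(b)] If $(Y_j)$ is a countable measurable partition of $X$ and $A_j\in\SC$, then $\sum_j\chi_{Y_j}A_j\in\SC$.
\item[(c)] If $t:X\to[a,b]$ is measurable, then $tA_0\in\SC$.
\item[(d)] If $P,Q\in\SC$ and $\xi$ is a nowhere vanishing measurable field, then $L(P,Q,\xi)\in\SC$.
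\end{enumerate}
\end{lem}

\begin{proof}
Each $\Delta_r$ is $1$-Lipschitz with respect to $\dd$. With Lemma~\ref{lem:metric}(b) this gives (a).

Let $P,Q\in\SC$, and let $U$ be open with $\mu(\partial U)=0$. Use the weights for $P$ at vertices in $U$, and those for $Q$ elsewhere. By Lemma~\ref{lem:metric}(c), every subsequential limit is $\chi_UP+\chi_{X\setminus U}Q$. So this field is in $\SC$, by Proposition~\ref{prop:compact}. The characteristic function of any measurable set is an a.e.\ limit of such functions $\chi_U$, with $U$ a finite union of balls. Thus (a) gives (b) for two sets, then for finitely many, and then for countably many.

Part (c) is clear for constant $t$, and follows in general from (a) and (b).

For (d), first let $\phi\in\Lip_c(X)$ and $Z=\{D\phi\ne0\}$. Apply Proposition~\ref{prop:layer} to $P$ and $\chi_ZQ+\chi_{X\setminus Z}P$. By (a) and (b), some member of $\SC$ equals $L(P,Q,D\phi)$ on $Z$. Given $0<\eps<1$, rational combinations of chart components provide functions $\phi_j\in\Lip_c(X)$ and a countable partition $(Y_j)$ with $|D\phi_j-\xi|<\eps|\xi|$ a.e.\ on $Y_j$. By (b), $\sum_j\chi_{Y_j}L(P,Q,D\phi_j)\in\SC$. Now let $\eps\to0$ and use (a).
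\end{proof}

\begin{lem}\label{lem:all}
We have $\MC(\alpha,\beta)\subset\SC$.
\end{lem}

\begin{proof}
Eigenvalues will be taken relative to $A_0$ and counted with multiplicity. For $0\le j\le n-1$, let $\mathcal A_j$ consist of the fields whose eigenvalues at a.e.\ point lie in $[2a,2^{-j}b]$, with at most $j$ of them strictly smaller than the largest. Then $\MC(\alpha,\beta)\subset\mathcal A_{n-1}$, and $\mathcal A_0\subset\SC$ by Lemma~\ref{lem:S}(c).

Suppose that $\mathcal A_{j-1}\subset\SC$, and let $A\in\mathcal A_j$. Choose a measurable $A_0$-orthonormal eigenbasis $\xi_1,\dots,\xi_m$, where $m=\dim T_z$, with eigenvalues $\lambda_1\le\dots\le\lambda_m$. Put
\[
t=\lambda_m-\sqrt{\lambda_m^2-\lambda_1\lambda_m}.
\]
Then $t(2\lambda_m-t)=\lambda_1\lambda_m$ and $\lambda_1/2\le t\le\lambda_1$. In particular $tA_0\in\SC$. Let $P$ be diagonal in the same basis, with eigenvalues
\[
p_1=2\lambda_m-t,\qquad p_i=2\lambda_i-t\quad(i\ge2).
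\]
These lie in $[\lambda_1,2\lambda_m]$. Where $\lambda_1=\lambda_m$ they are all equal. Elsewhere the number of non-maximal eigenvalues has dropped by one. Thus $P\in\mathcal A_{j-1}\subset\SC$. The form $L(P,tA_0,\xi_1)$ is diagonal, with eigenvalues
\[
\frac{2p_1t}{p_1+t}=\lambda_1,\qquad\frac{p_i+t}2=\lambda_i\quad(i\ge2).
\]
So it equals $A$, and $A\in\SC$ by Lemma~\ref{lem:S}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Every sequence of scales tending to $0$ has a subsequence along which the unweighted energies converge. By Lemma~\ref{lem:all}, $\Delta_r(A)\to0$ along that subsequence. Since $a$ and $b$ do not depend on the subsequence, $\Delta_r(A)\to0$ as $r\to0^+$. Choose $w_r:X_r\to[a,b]$ with $\dd(E_r^{w_r},\EC_A)\le\Delta_r(A)+r$, and apply Lemma~\ref{lem:metric}(a) and Proposition~\ref{prop:compact}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:converse}: convergence of discrete solutions}\label{Sec:5}

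Suppose that $w_k\rightsquigarrow A$, that $\Om$ is admissible and that $f\in N^{1,2}(X)$. If $u$ vanishes on $X_{r_k}\setminus\Om_{r_k}$, then $I_{r_k}u\in\Lip_c(\Om)$. By (N3) and Lemma~\ref{lem:basic}(a), $\|u\|_2^2\le C'E_k(u)$ with $C'$ independent of $k$. Hence the discrete solution, now denoted $h_k$, exists and is unique. Values on $\Om_{r_k}$ do not affect $e_k$ outside $\Om$, so $h_k$ also minimizes $\int_\Om e_k(\cdot)\,d\mu$. Let $h$ be the $A$-solution.

\begin{prop}\label{prop:dirichlet}
We have $h_k\to h$ in $L^2(X)$, $I_{r_k}(h_k-f_{r_k})\to h-f$ weakly in $N_0^{1,2}(\Om)$, and $\int_\Om e_k(h_k)\,d\mu\to\int_\Om A[Dh]\,d\mu$.
\end{prop}

\begin{proof}
If $(v_k)$ is bounded and $v_k\to v$ in $L^2(X)$, then~\eqref{eq:local} with $\eta\uparrow\chi_\Om$ gives
\begin{equation}\label{eq:liminfOm}
\int_\Om A[D(f+v)]\,d\mu\le\liminf_k\int_\Om e_k(f_{r_k}+v_k)\,d\mu.
\end{equation}
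We claim that each $v\in N_0^{1,2}(\Om)$ is the $L^2$-limit of a bounded sequence $(v_k)$, with $v_k=0$ on $X_{r_k}\setminus\Om_{r_k}$, such that
\begin{equation}\label{eq:limsupOm}
\limsup_k\int_\Om e_k(f_{r_k}+v_k)\,d\mu\le\int_\Om A[D(f+v)]\,d\mu.
\end{equation}
First let $v\in\Lip_c(\Om)$, and let $(u_k)$ be a recovery sequence of $u=f+v$. For $\eta\in\Lip_c(\Om)$ with $0\le\eta\le1$, put $v_k=v_{r_k}+\eta(u_k-u_{r_k})$. Then $v_k\to v$, and $v_k$ vanishes outside $\Om_{r_k}$ for large $k$. By~\eqref{eq:leibniz}, $\nabla_{r_k}(f_{r_k}+v_k)$ differs from $\eta\nabla_{r_k}u_k+(1-\eta)\nabla_{r_k}u_{r_k}$ by a term tending to $0$ in $L^2$. Convexity,~\eqref{eq:local} and Lemma~\ref{lem:basic}(b) bound the left side of~\eqref{eq:limsupOm} by
\[
\int_\Om\eta A[Du]\,d\mu+Cb\int_\Om(1-\eta)g_u^2\,d\mu.
\]
Let $\eta\uparrow\chi_\Om$. The claim follows from (N1) and a diagonal argument.

Since $E_k(h_k)\le E_k(f_{r_k})$, the functions $I_{r_k}(h_k-f_{r_k})$ are bounded in $N^{1,2}_0(\Om)$. If $v$ is the weak limit of a subsequence, then $h_k\to f+v$ in $L^2(X)$ along it, by (N2) and Lemma~\ref{lem:basic}. By~\eqref{eq:liminfOm},~\eqref{eq:limsupOm} and the minimality of $h_k$, we have $f+v=h$ and the energies converge. The limit is unique, so the whole sequence converges.
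\end{proof}

Uniform convergence comes from De Giorgi's iteration. We state it in a form that also applies in Section~\ref{Sec:7}. Let $X$ be a $p$-PI space and $r\le\rho$. For $u:X_r\to\R$, let $\widehat u:X_\rho\to\R$ assign to each vertex the maximum of $u$ on the cell of that vertex. Consider an energy
\[
F(u)=\sum_Hc_H(\osc_Hu)^p,\qquad c_H\ge0,
\]
where $H$ runs over a locally finite family of subsets of $X_r$ of diameter at most $20\rho$. We say that $F$ is of \emph{type $(r,\rho,K)$} if all finitely supported $u\ge0$ satisfy
\begin{equation}\label{eq:type}
\|\nabla_\rho\widehat u\|_p^p\le KF(u),\qquad\sum_Hc_H\,\rho^p(\max\nolimits_Hu)^p\le K\|\widehat u\|_p^p.
\end{equation}

\begin{lem}\label{lem:DG}
Let $F_k$ be of type $(r_k,\rho_k,K)$ with $\rho_k\to0$. Let $h_k$ have finite energy and minimize $F_k$ among the functions that agree with it outside a set $W_k\subset X_{r_k}$. Suppose that, for a ball $B$ and some $t\in\R$,
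\[
h_k\le t\ \text{ on }(B\cap X_{r_k})\setminus W_k,\qquad(\widehat{h_k}-t)_+\to0\ \text{ in }L^p(2B).
\]
Then $\limsup_k\max\{h_k(x):x\in X_{r_k}\cap\frac12B\}\le t$.
\end{lem}

\begin{proof}
We may take $t=0$. The hypotheses persist when $h_k$ is multiplied by a positive constant, so it suffices to bound the maximum by $2$ for large $k$. We drop the index $k$ and allow $C$ to depend on $B$ and $K$.

Let $v=(h-c)_+$ with $c\ge0$, and let $0\le\eta\le1$ vanish outside $B$. For $0<\eps<1$ the function $h-\eps\eta^pv$ is a competitor. Let $\eta_-$ and $\eta_+$ be the minimum and maximum of $\eta$ on $H$. On $H$ the competitor lies between the two functions $h-\eps\eta_\pm^pv$, which are non-decreasing functions of $h$. Therefore
\[
\osc_H(h-\eps\eta^pv)\le\osc_Hh-\eps\big(\eta_-^p\osc_Hv-(\eta_+^p-\eta_-^p)\min\nolimits_Hv\big).
\]
Also $\osc_Hv\le\osc_Hh$, with equality if $\min_Hv>0$. Using minimality and letting $\eps\to0$, we get
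\[
\sum_Hc_H\,\eta_-^p(\osc_Hv)^p\le\sum_Hc_H(\osc_Hv)^{p-1}(\eta_+^p-\eta_-^p)\min\nolimits_Hv.
\]
We have $\eta_+^p-\eta_-^p\le C\eta_-^{p-1}\osc_H\eta+C(\osc_H\eta)^p$ and $\osc_H(\eta v)\le\eta_-\osc_Hv+\osc_H\eta\,\max_Hv$. Young's inequality now yields
\begin{equation}\label{eq:cacc}
F(\eta v)\le C\sum_Hc_H(\osc_H\eta)^p(\max\nolimits_Hv)^p.
\end{equation}

Let $R_0=\rad(B)$, and put
\[
B_j=\tfrac{1+2^{-j}}2B,\qquad v_j=(h-1+2^{-j})_+,\qquad Y_j=\big\|\widehat{\chi_{B_j}v_j}\big\|_p^p,
\]
with products taken at the vertices of $X_r$. Then $Y_0\to0$ as $k\to\infty$. Let $J$ be the least $j\ge0$ with $2^{-j-3}R_0<20\rho$. For $j<J$, take a $2^{j+3}/R_0$-Lipschitz cutoff $\eta$ that equals $1$ on $B_{j+1}$ and vanishes outside the concentric ball whose radius is larger by $2^{-j-3}R_0$. Every $H$ on which $\eta\not\equiv0$ lies in $B_j$. So~\eqref{eq:cacc} and~\eqref{eq:type} give $F(\eta v_j)\le C2^{jp}Y_j$. By~\eqref{eq:type}, Lemma~\ref{lem:basic}(a) and (N2),
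\[
\|\widehat{\eta v_j}\|_q\le C2^jY_j^{1/p}.
\]
The function $\widehat{\eta v_j}$ dominates the function defining $Y_{j+1}$, and it exceeds $2^{-j-1}$ wherever the latter is positive. Hence
\[
Y_{j+1}\le2^{(j+1)(q-p)}\|\widehat{\eta v_j}\|_q^q\le C4^{jq}Y_j^{q/p}.
\]
Fix $0<\theta\le1/C_D$ with $4^q\theta^{q/p-1}\le1$. For large $k$ we have $CY_0^{q/p-1}\le\theta$, and induction gives $Y_j\le\theta^jY_0$ for $j\le J$. By doubling and the choice of $J$, every cell of $X_\rho$ that meets $B$ has measure at least $C_D^{-J}/C$. Thus $v_J^p\le CY_0\le1$ on $X_r\cap\frac12B$ for large $k$, and so $h\le2$ there.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:converse}]
In view of Section~\ref{Sec:4} and Propositions~\ref{prop:compact} and~\ref{prop:dirichlet}, it remains to prove (c) when $w_k\rightsquigarrow A$. Taking the edges as the sets $H$, we see that $E_k$ is of type $(r_k,r_k,K)$ with $K$ independent of $k$. Here $\widehat u=u$.

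Given $z\in\Om$ and $\eps>0$, choose a ball $B$ centered at $z$ with $2B\subset\Om$ and $|h-h(z)|<\eps$ on $2B$. Apply Lemma~\ref{lem:DG} to $\pm h_k$, with $t=\pm h(z)+\eps$ and $W_k=\Om_{r_k}$. It gives $|h_k-h|\le3\eps$ on $\frac14B$ for large $k$. Under the additional hypothesis of (c), the same argument works at $z\in\partial\Om$. We then choose $B$ so that both $f$ and $h$ are within $\eps$ of $h(z)$ on $2B$, which ensures that $\pm h_k\le t$ on $(B\cap X_{r_k})\setminus W_k$. A finite covering completes the proof.
\end{proof}

\begin{remark}\label{rem:BLS}
The extension operators $P_r$ of~\cite{BLS2} satisfy $(P_ru)_r=u$ and $\|g_{P_ru}\|_2\le C\|\nabla_ru\|_2$, and they map functions vanishing outside $\Om_r$ into $N^{1,2}_0(\Om)$. Lemma~\ref{lem:basic}(b) gives $\|P_ru-u\|_2\le Cr\|\nabla_ru\|_2$ for such functions. So $P_r$ may replace $I_r$ in Theorems~\ref{thm:main} and~\ref{thm:converse}. For $w_k\equiv1$, pass to a subsequence along which $\int_{X\setminus\Om}e_k(f_{r_k})\,d\mu$ has a limit $c$. By~\eqref{eq:liminfOm} and~\eqref{eq:limsupOm}, the limit functional of~\cite[Theorem~1.1]{BLS2} is $v\mapsto\int_\Om A[D(f+v)]\,d\mu+c$.
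\end{remark}

\begin{remark}\label{rem:example}
The weights cannot be omitted from Theorem~\ref{thm:main}. Let $X=\R$, $\Om=(-1,1)$, $w\equiv1$, and let $f\in\Lip_c(\R)$ satisfy $f(z)=z$ on $[-2,2]$. Take
\[
X_r=\{-jr:j=0,1,\dots\}\cup\{3jr/2:j=0,1,\dots\}.
\]
On compact subsets of $\Om\setminus\{0\}$, the function $f_r$ is graph harmonic for small $r$. Its energy density is $14$ to the left of $0$ and $15/2$ to the right. For $\eta\in\Lip_c(\Om\setminus\{0\})$, harmonicity gives~\eqref{eq:divcurl} with $f_{r_k}$ in place of $u_k$. If $(u_k)$ is a recovery sequence of $f$, it follows that $\int\eta\,e_k(u_k+f_{r_k},u_k-f_{r_k})\,d\mu\to0$. So every limit field equals $14$ on $(-1,0)$ and $15/2$ on $(0,1)$, and $h_r(0)\to-13/43$. For $X_r=r\Z$ we get $h_r(0)\to0$ instead. Alternating between the two choices produces a divergent family.
\end{remark}

\section{Proof of Theorem~\ref{thm:hilbert}: infinitesimally Hilbertian spaces}\label{Sec:6}

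If (a) holds, apply Theorem~\ref{thm:main} with $A=\|\cdot\|^2$. If (b) holds, then by Theorem~\ref{thm:converse} there is a field $A$ for which every $A$-solution is an upper gradient solution. The following lemma then completes the proof.

\begin{lem}
Let $A\in\MC(\alpha,\beta)$. Suppose that, for all admissible $\Om$ and all $f\in\Lip_c(X)$, the $A$-solution is the upper gradient solution. Then $X$ is infinitesimally Hilbertian.
\end{lem}

\begin{proof}
One-dimensional norms are Euclidean, so consider a chart $(U,\varphi)$ with components $\varphi^1,\dots,\varphi^m$, $m\ge2$. Almost every $z\in U$ is a density point of $U$ and a Lebesgue point of the functions $a_{ij}=A(D\varphi^i,D\varphi^j)$ and $\|D(\xi\cdot\varphi)\|$, $\xi\in\mathbb Q^m$. Fix such a point $z$. After a linear change of $\varphi$ we have $a_{ij}(z)=\delta_{ij}$. Put $N(\xi)=\|\xi\|_z^2$. For balls $B$ centered at $z$ and shrinking to $z$, equicontinuity in $\xi$ gives
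\begin{equation}\label{eq:leb}
\mu(B\setminus U)+\int_B\sup_{\xi\in[-1,1]^m}\Big|\,\big\|\textstyle\sum_i\xi_iD\varphi^i\big\|^2-N(\xi)\Big|\,d\mu=o(\mu(B)).
\end{equation}

For $l\in\Z^m\setminus\{0\}$, the real and imaginary parts of $(e^{2\pi ikl\cdot\varphi}-1)/k$ tend to $0$ weakly in $N^{1,2}(X)$ as $k\to\infty$. Since $D(l\cdot\varphi)\ne0$ a.e.\ on $U$, it follows as in Lemma~\ref{lem:random}(i) that $e^{2\pi ikl\cdot\varphi}\to0$ weakly-$*$ in $L^\infty(U)$. Approximation by trigonometric polynomials then shows that every continuous $\Z^m$-periodic function $G$ satisfies
\begin{equation}\label{eq:equi}
\int_{B\cap U}G(k\varphi)\,d\mu\to\mu(B\cap U)\int_{[0,1]^m}G\,dy.
\end{equation}

Fix $\zeta\in\R^m$ and an invertible symmetric matrix $M$ with trace zero. Let $\omega\subset\R^m$ be the open Euclidean ball of radius $1/4$ about $0$. Let $\Phi(y)=\zeta\cdot y+\Theta(y)$, where $\Theta$ is smooth, $\Z^m$-periodic, and equal to $\frac12My\cdot y$ on $\omega$. Below, $C$ may depend on $A,\varphi,\Phi$, but not on $B$ or $k$. For small $B$ the set
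\[
O_k=B\cap\{k\varphi\in\omega+\Z^m\}
\]
is admissible. Let $f_k=\Phi(k\varphi)/k$, and let $f_k+u_k$ be the $A$-solution on $O_k$ with data $f_k$. The sets $B\cap\{k\varphi\in\omega+l\}$, $l\in\Z^m$, are at positive distance from each other, and $f_k$ oscillates by at most $C/k$ on each. The maximum principle gives $|u_k|\le C/k$. Minimality gives $\|Du_k\|_2^2\le C\mu(B)$.

Define $\sigma_i\in L^2(T)$ by $\ip{\sigma_i}{\cdot}=A(D\varphi^i,\cdot)$. The Euler--Lagrange equation yields
\[
\EC_A(u_k)=-\sum_i\int\partial_i\Phi(k\varphi)\ip{\sigma_i}{Du_k}\,d\mu.
\]
Replace each $\sigma_i$ by a field $\tau_i$ that has a divergence, and integrate by parts. Since $\partial_{ij}\Phi(k\varphi)=M_{ij}$ on $O_k$, we obtain
\[
\EC_A(u_k)\le C\mu(B)^{1/2}\sum_i\Big(\|\sigma_i-\tau_i\|_2+\frac{\|\dv\tau_i\|_2}k\Big)+C\int_B\Big|\sum_{i,j}M_{ij}\ip{\tau_i}{D\varphi^j}\Big|\,d\mu.
\]
Let $k\to\infty$ and then $\tau_i\to\sigma_i$. As $M$ has trace zero,
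\begin{equation}\label{eq:small}
\limsup_k\|g_{u_k}\|_2^2\le C\int_B\Big|\sum_{i,j}M_{ij}a_{ij}\Big|\,d\mu=o(\mu(B)).
\end{equation}

Extend $\Psi\in C_c^\infty(\omega)$ periodically, and let $\eta\in\Lip_c(B)$ with $0\le\eta\le1$. Then $\eta\Psi(k\varphi)/k\in\Lip_c(O_k)$. Since $f_k+u_k$ is an upper gradient solution,
\[
\|g_{f_k}\|_{L^2(B)}\le\|g_{f_k+\eta\Psi(k\varphi)/k}\|_{L^2(B)}+\|g_{u_k}\|_2.
\]
Divide by $\mu(B)^{1/2}$. Let $k\to\infty$, then $\eta\uparrow\chi_B$, and then shrink $B$. By~\eqref{eq:leb},~\eqref{eq:equi} and~\eqref{eq:small},
\[
\int_\omega N(\zeta+My)\,dy\le\int_\omega N(\zeta+My+\nabla\Psi(y))\,dy.
\]
The function $N$ is locally Lipschitz, and it is differentiable at $\zeta+My$ for a.e.\ $y$. Taking the first variation and changing variables, we find that $\sum_{i,j}M_{ij}\partial_{ij}N=0$ near $\zeta$, in the sense of distributions.

The point $\zeta$ is arbitrary, and the matrices $M$ span the symmetric matrices with trace zero. Hence $\partial_{ij}N=\Lambda\delta_{ij}$ on $\R^m$ for a distribution $\Lambda$. For $i\ne j$ we have $\partial_j\Lambda=\partial_i\partial_{ij}N=0$, so $\Lambda$ is constant. Being $2$-homogeneous, $N$ is a quadratic form.
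\end{proof}

\section{Proof of Theorem~\ref{thm:nonlinear}: upper gradient $p$-harmonic functions}\label{Sec:7}

Put $\rho=R/10$ and $\ell=R-2r$, with $r$ so small that $r\le\rho$. The operator $G_r$ is subadditive. For $u:X_r\to\R$ and $z\in X$ we have
\begin{equation}\label{eq:osc}
\osc_{\overline B(z,\ell)}u\le2R\,G_ru(z)\le\osc_{X_r\cap B(z,R+r)}u .
\end{equation}
The cell of $X_\rho$ containing $z$ and the cells of its neighbors lie in $B(z,5\rho)$, and $5\rho\le\ell$. Therefore
\begin{equation}\label{eq:hat}
|\widehat u-u|\le2R\,G_ru,\qquad|\nabla_\rho\widehat u|\le C\,G_ru.
\end{equation}
For $u\ge0$ we also have
\[
\int\sup_{B(z,11\rho)}u^p\,d\mu(z)\le\sum_{y\in X_\rho}\widehat u(y)^p\mu(B(y,12\rho))\le C\|\widehat u\|_p^p.
\]
Thus $F_r$ is of type $(r,\rho,C)$. If $u$ is $L$-Lipschitz on $X$, then~\eqref{eq:osc} and (N1) give
\begin{equation}\label{eq:lip}
G_r(u|_{X_r})\le L,\qquad\limsup_{r\to0^+}G_r(u|_{X_r})\le\Lip u=g_u\quad\text{a.e.}
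\end{equation}
The next lemma is a variant of the stability of discrete upper gradients in~\cite{ACDiM}.

\begin{lem}\label{lem:ug}
Let $r_k\to0$ and $u_k:X_{r_k}\to\R$. If $u_k\to u$ in $L^p(X)$ and $G_k:=G_{r_k}u_k\to G$ weakly in $L^p(X)$, then $u\in N^{1,p}(X)$ and $g_u\le G$ a.e.
\end{lem}

\begin{proof}
By~\eqref{eq:hat} and Lemma~\ref{lem:basic}(c), $u$ has a representative in $N^{1,p}(X)$. By the lemmas of Mazur and Fuglede (see~\cite{HKSTbook}), after passing to a subsequence there are convex combinations $\widetilde G_j$ of $\{G_k:k\ge j\}$ with the following property. For $p$-a.e.\ rectifiable curve $\gamma:[0,L]\to X$, parametrized by arc length, $u\circ\gamma$ is absolutely continuous,
\[
\int_\gamma|u_k-u|\,ds\to0\quad\text{and}\quad\int_\gamma|\widetilde G_j-G|\,ds\to0.
\]
Let $\psi\in C^1_c((0,L))$. For large $k$, a change of variables and~\eqref{eq:osc} give
\[
\Big|\int_0^Lu_k(\gamma(t))\frac{\psi(t+\ell_k)-\psi(t-\ell_k)}{2\ell_k}\,dt\Big|\le\frac{R_k}{\ell_k}\int_0^L|\psi|\,G_k\circ\gamma\,dt,
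\]
where $R_k,\ell_k$ are the values of $R,\ell$ at $r_k$. Since $R_k/\ell_k\to1$,
\[
\Big|\int_0^L(u\circ\gamma)\psi'\,dt\Big|\le\liminf_k\int_0^L|\psi|\,G_k\circ\gamma\,dt\le\lim_j\int_0^L|\psi|\,\widetilde G_j\circ\gamma\,dt=\int_0^L|\psi|\,G\circ\gamma\,dt.
\]
Hence $|(u\circ\gamma)'|\le G\circ\gamma$ a.e., and $G$ is a $p$-weak upper gradient of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
The lower bound in (a) follows from Lemma~\ref{lem:ug}. Recovery sequences exist for $u\in\Lip_c(X)$ by~\eqref{eq:lip}, and then for all $u\in N^{1,p}(X)$ by density.

For (b), let $W_r=\{x\in X_r:B(x,2R)\subset\Om\}$. As in Lemma~\ref{lem:basic}(b), the Poincar\'e inequality gives $\|G_rf^r\|_p\le C\|g_f\|_p$ and $f^r\to f$ in $L^p(X)$. If $u$ vanishes outside $W_r$, then $I_\rho\widehat u\in\Lip_c(\Om)$. By (N3) and~\eqref{eq:hat}, $F_r$ is coercive on these functions, so minimizers $h_r$ exist. They also minimize $\|G_r(\cdot)\|_{L^p(\Om)}$, because values on $W_r$ do not affect $G_r$ outside $\Om$.

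Minimality gives $\|G_r(h_r-f^r)\|_p\le C\|g_f\|_p$. Hence the functions $I_\rho\widehat u$ with $u=h_r-f^r$ are bounded in $N^{1,p}_0(\Om)$. Every sequence of scales tending to $0$ therefore has a subsequence along which $h_r\to h'\in f+N_0^{1,p}(\Om)$ in $L^p(X)$ and $G_rh_r\to G$ weakly. By Lemma~\ref{lem:ug}, $g_{h'}\le G$.

For $f_0\in\Lip_c(X)$ and $v\in\Lip_c(\Om)$, consider the function on $X_r$ given by
\[
(f_0+v)+(f-f_0)^r+\chi_{X_r\setminus W_r}\,(f_0^r-f_0).
\]
For small $r$ it equals $f^r$ outside $W_r$. Its last term is $O(R)$, so the image of that term under $G_r$ is uniformly bounded. This image also tends to $0$ pointwise in $\Om$. By minimality and~\eqref{eq:lip},
\[
\limsup_{r\to0^+}\|G_rh_r\|_{L^p(\Om)}\le\|g_{f_0+v}\|_{L^p(\Om)}+C\|g_{f-f_0}\|_p.
\]
Let $f_0\to f$ and $v\to h-f$ in $N^{1,p}(X)$. We obtain
\[
\|g_h\|_{L^p(\Om)}\le\|g_{h'}\|_{L^p(\Om)}\le\|G\|_{L^p(\Om)}\le\limsup_{r\to0^+}\|G_rh_r\|_{L^p(\Om)}\le\|g_h\|_{L^p(\Om)}.
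\]
By uniqueness, $h'=h$, and $G=g_h$ in $\Om$. Uniform convexity of $L^p$ shows that $G_rh_r\to g_h$ strongly in $L^p(\Om)$. The limits do not depend on the subsequence, so the whole family converges.

Finally,~\eqref{eq:hat} gives $\widehat{\pm h_r}\to\pm h$ in $L^p(X)$. Uniform convergence now follows from Lemma~\ref{lem:DG} exactly as in the proof of Theorem~\ref{thm:main}(c).
\end{proof}

\begin{remark}\label{rem:finite}
If $X$ is compact and infinitesimally Hilbertian, the weights for $A=\|\cdot\|^2$ can be selected without knowing the differential structure. Take $p=2$. By~\eqref{eq:hat} and Lemma~\ref{lem:basic}(c), the convergence in Theorem~\ref{thm:nonlinear}(a) holds in the sense of Mosco, so $\dd(F_r,\EC_A)\to0$. Since $\Delta_r(A)\to0$, we may take for $w_r$ any minimizer of
\[
\sum_{j\le1/r}2^{-j}\min\{1,|J_j(E_r^w)-J_j(F_r)|\}
\]
over the finite-dimensional cube $[a,b]^{X_r}$. This expression involves only the distances within $X_r$, the numbers $\mu(V_x)$ and $\mu_r(x)$, and the cell averages of finitely many of the functions $f^{(j)}$.
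\end{remark}

\begin{thebibliography}{99}

\bibitem{ARB} P. Alonso Ruiz, F. Baudoin, \emph{Korevaar--Schoen $p$-energies and their $\Gamma$-limits on Cheeger spaces}, arXiv:2401.15699.

\bibitem{ACDiM} L. Ambrosio, M. Colombo, S. Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. 67 (2015), 1--58; arXiv:1212.3779.

\bibitem{AHM} O. Anza Hafsa, J.-P. Mandallena, \emph{$\Gamma$-convergence of nonconvex integrals in Cheeger--Sobolev spaces and homogenization}, arXiv:1511.09296.

\bibitem{BBbook} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{BLS1} A. Butaev, L. Luo, N. Shanmugalingam, \emph{Construction of a Dirichlet form on metric measure spaces of controlled geometry}, arXiv:2310.14436.

\bibitem{BLS2} A. Butaev, L. Luo, N. Shanmugalingam, \emph{Approximation of harmonic functions on metric measure spaces of controlled geometry via discrete graphs}, arXiv:2605.03332.

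\bibitem{Chee} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{DalMaso} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{Gigli} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{GL} J. T. Gill, M. Lopez, \emph{Discrete approximations of metric measure spaces of controlled geometry}, J. Math. Anal. Appl. 431 (2015), 73--98.

\bibitem{HSJR} M. Hein, S. Setzer, L. Jost, S. S. Rangapuram, \emph{The total variation on hypergraphs -- learning on hypergraphs revisited}, Adv. Neural Inf. Process. Syst. 26 (2013).

\bibitem{HKSTbook} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

\bibitem{HT} M. Hinz, A. Teplyaev, \emph{Closability, regularity, and approximation by graphs for separable bilinear forms}, arXiv:1511.08499.

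\bibitem{KS} J. Kinnunen, N. Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001), 401--423.

\bibitem{MS} A. Marino, S. Spagnolo, \emph{Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$}, Ann. Scuola Norm. Sup. Pisa (3) 23 (1969), 657--673.

\bibitem{Mosco} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. 123 (1994), 368--421.

\bibitem{SB} K. Shi, M. Burger, \emph{Hypergraph $p$-Laplacian regularization on point clouds for data interpolation}, arXiv:2405.01109.

\bibitem{SZ} D. W. Stroock, W. Zheng, \emph{Markov chain approximations to symmetric diffusions}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 619--649.

\bibitem{Tartar} L. Tartar, \emph{The General Theory of Homogenization: A Personalized Introduction}, Springer, 2009.

\end{thebibliography}

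\end{document}
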